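\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Minimal regularity for boundedness into Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Sobolev regularity under which an $m$-linear Fourier multiplier with cancellation maps $H^{p_1}\times\cdots\times H^{p_m}$ into $H^p$, $p\le1$, for all $m$ and all $0<p_j\le\infty$. For H\"ormander's condition in every dimension, and for the weaker product Sobolev condition in dimensions $n\ge2$, the answer is the same as for the target $L^p$. For the product condition on the line this is false, and we find the exact bilinear range.
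\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We ask how smooth a multilinear multiplier has to be in order that cancellation forces it to map into a Hardy space. Estimates of this kind go back to Coifman, Lions, Meyer and Semmes \cite{CLMS}. Grafakos, Nakamura, Nguyen and Sawano \cite[Theorem 1.1]{GNNS1} proved that a Coifman--Meyer operator whose outputs have vanishing moments maps $H^{p_1}\times\cdots\times H^{p_m}$ into $H^p$. In \cite{GNNS2} they identified this condition with the vanishing of the symbol, to the appropriate order, on $\xi_1+\cdots+\xi_m=0$. Both papers require a large number of derivatives.

For the target $L^p$ the optimal smoothness is known. Product Sobolev spaces are treated in \cite{MT,GN,GMNT,GP}, and H\"ormander's isotropic condition in \cite{LHH}. For the target $H^p$, which is that of the linear theorem of Calder\'on and Torchinsky \cite{CT}, the closest results are due to Lee and Park. They reach the isotropic threshold for $m\le3$ and finite $p_j$ \cite{LP1}, and for every $m$ when all $p_j\le1$ \cite{LP2}. They leave the full range for $m\ge4$ open. We settle that case, and we also treat product Sobolev spaces, for which we know of no earlier result with target $H^p$.

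Let $m\ge2$ and $0<p_1,\dots,p_m\le\infty$, with $H^\infty=L^\infty$. Throughout,
\[
t_j=\frac1{p_j},\qquad \frac1p=t_1+\cdots+t_m\ge1,\qquad L=\Big\lfloor\frac np-n\Big\rfloor,\qquad 1<q\le2 .
\]
For a vector $a$ of exponents we put $a_J=\sum_{j\in J}a_j$ and $|a|=\sum_ja_j$. A bounded function $\sigma$ on $(\R^n)^m$ defines the operator
\[
T_\sigma(f_1,\dots,f_m)(x)=\int\sigma(\xi)\widehat{f_1}(\xi_1)\cdots\widehat{f_m}(\xi_m)e^{2\pi ix\cdot(\xi_1+\cdots+\xi_m)}\,d\xi .
\]
Fix a smooth $\Psi$ supported in $\{1/2\le|\xi|\le2\}$ with $\sum_{k\in\Z}\Psi(2^{-k}\xi)=1$ for $\xi\neq0$. Let $K_k$ be the inverse Fourier transform of $\sigma(2^k\cdot)\Psi$, and set
\[
\|\sigma\|_w=\sup_k\|wK_k\|_{L^{q'}} .
\]
With $\jb v=1+|v|$, the weight $w$ is either the \emph{product weight} $w_{\vec s}(v)=\prod_j\jb{v_j}^{s_j}$ or the \emph{isotropic weight} $w_s(v)=\jb v^s$, where $s_j,s\ge0$. For $q=2$ these are the usual product Sobolev and H\"ormander norms. For $q<2$ they are dominated by the $L^q$-based Sobolev norms, by the Hausdorff--Young inequality.

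Let $\mathscr S_*$ consist of the functions $f$ with $\widehat f\in C_c^\infty(\R^n\setminus\{0\})$. It is dense in $H^u$ for $u<\infty$. The cancellation condition is
\begin{equation}\label{can}
\int x^\alpha T_\sigma(f_1,\dots,f_m)(x)\,dx=0\qquad(|\alpha|\le L,\ f_j\in\mathscr S_*),
\end{equation}
the integrals being absolutely convergent. We call $w$ \emph{admissible} if
\begin{equation}\label{main}
\|T_\sigma(f_1,\dots,f_m)\|_{H^p}\le C\|\sigma\|_w\prod_{j=1}^m\|f_j\|_{H^{p_j}}
\end{equation}
for all $\sigma$ satisfying \eqref{can}. Here $f_j\in\mathscr S_*$ if $p_j<\infty$, and $f_j$ is any Schwartz function if $p_j=\infty$.

We prove the following three theorems.

\begin{theorem}\label{T1}
Suppose that $n\ge2$, or that $n=1$ and $p\ge q/(q+1)$. Then $w_{\vec s}$ is admissible if and only if
\begin{equation}\label{prod}
s_j>\frac nq\quad\text{for all }j,\qquad s_J>nt_J-\frac n{q'}\quad\text{for all nonempty }J\subset\{1,\dots,m\}.
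\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
In every dimension, $w_s$ is admissible if and only if
\begin{equation}\label{iso}
s>\frac{mn}q\qquad\text{and}\qquad s>n\sum_{j=1}^m\max\Big(t_j,\frac1q\Big)-\frac n{q'}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
Let $n=1$.
\begin{enumerate}
\item[(a)] If $m=2$, then $w_{\vec s}$ is admissible if and only if \eqref{prod} holds and
\begin{equation}\label{extra}
\fl{1/p-s_1}_++\fl{1/p-s_2}_+\le\fl{1/p}.
\end{equation}
\item[(b)] For every $m\ge2$ and $1/2<p<q/(q+1)$ there are $p_1,\dots,p_m$ and $\vec s$ satisfying \eqref{prod} for which $w_{\vec s}$ is not admissible.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) Under \eqref{prod} or \eqref{iso}, the integrals in \eqref{can} converge whenever $\|\sigma\|_w<\infty$ (Lemma \ref{L:can}). They vanish if $T_\sigma$ maps into $H^p$, by \cite[Chapter III, 5.4(c)]{St}. So in the admissible range, an individual $T_\sigma$ is bounded into $H^p$ exactly when \eqref{can} holds. The proof also allows arbitrary $f_j\in L^\infty$ when $p_j=\infty$.

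(2) Conditions \eqref{prod} are those of \cite{GMNT,GP} for the target $L^p$. Theorem \ref{T3} shows that the target $H^p$ can cost more. For $n=1$, $q=2$, $p_1=p_2=8/7$ and $s_1=s_2$, the target $L^{4/7}$ requires $s_1>5/8$, while $H^{4/7}$ requires $s_1>3/4$.

(3) We do not determine the admissible product weights when $n=1$, $m\ge3$ and $p<q/(q+1)$. We also do not treat the sums of products of operators in \cite[Theorems 1.2 and 1.3]{GNNS1}. For $q<2$, the necessity statements refer to the norm $\|\sigma\|_w$.
\end{remark}

In \cite{GNNS1,LP1,LP2} the cancellation is used by subtracting a Taylor polynomial from a bump function. We subtract instead a Hermite polynomial with nodes at the positions of all the inputs. Its multiplicities are rounded Sobolev exponents. Rounding loses less than one power of a distance, and we can afford $n/q$ powers; this explains the role of the dimension. The resulting estimates at one scale are then summed by stopping times. Passing from one scale to all scales with a logarithmic loss is familiar for linear multipliers \cite{Se}. Reduction to extreme exponents by convexity is also used in \cite{GMNT,LP1}.

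We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the fixed exponents and cutoff functions, and $A\approx B$ if also $B\lesssim A$. We put $x\one=(x,\dots,x)$ and $\phi_R=R^{-n}\phi(\cdot/R)$. The dyadic cubes of side $2^{-k}$ form the family $\D_k$, and $\E_k$ denotes averaging over them. A \emph{step function} is a nonnegative function that is constant on each cube of $\D_0$.

\section{Preliminary results}

\subsection{Facts about Hardy spaces}
Fix a Littlewood--Paley function $\psi$, with $\widehat\psi$ smooth and supported in an annulus, and let $\Delta_iF=\psi_{2^{-i}}*F$. The next lemma is standard; see \cite{St,FJ}.

\begin{lemma}\label{L:LP}
For $F\in L^2$ we have $\|F\|_{H^p}\lesssim\|(\sum_i|\Delta_iF|^2)^{1/2}\|_p$. Given $\alpha\in C_c^\infty(\R^n)$, put
\[
a_k=\sum_{Q\in\D_k}\chi_Q\sup_Q|\alpha(2^{-k}D)f| .
\]
Then $\|\sup_ka_k\|_u\lesssim\|f\|_{H^u}$ for $0<u\le\infty$. If $\alpha$ vanishes near $0$, then $\|(\sum_ka_k^2)^{1/2}\|_u\lesssim\|f\|_{H^u}$ for $0<u<\infty$, and for every dyadic cube $Q$,
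\begin{equation}\label{carl}
\sum_{2^{-k}\le\ell(Q)}\int_Qa_k^2\lesssim|Q|\,\|f\|_\infty^2 .
\end{equation}
\end{lemma}

The Fefferman--Stein vector-valued maximal inequality gives, for $0<u<\infty$ and $0<r\le\infty$,
\begin{equation}\label{shift}
\big\|\,\|(\lambda_Q\chi_{3Q})_Q\|_{\ell^r}\big\|_u\lesssim\big\|\,\|(\lambda_Q\chi_Q)_Q\|_{\ell^r}\big\|_u .
\end{equation}

\subsection{The cancellation condition}
First we note that \eqref{iso} provides $\vec s$ with $|\vec s\,|=s$ satisfying \eqref{prod}. Let $\mu_j=(t_j-1/q)_+$ and $c=(1-1/(q'|\mu|))_+$, with $c=0$ if $\mu=0$. Put $s_j=n/q+nc\mu_j+\epsilon$. By \eqref{iso} we have $|\vec s\,|=s$ for some $\epsilon>0$, and
\[
nt_J-s_J<n(1-c)|\mu|\le n/q'.
\]
In the isotropic case we fix this $\vec s$; then $w_s\ge w_{\vec s}$. Thus \eqref{prod} is in force from here to the end of Section \ref{S:single}. In particular $K_k\in L^1$, and we may define
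\[
T_k(f_1,\dots,f_m)(x)=\int K_k(v)\prod_jf_j(x-2^{-k}v_j)\,dv .
\]
For Schwartz functions, $T_\sigma=\sum_kT_k$.

\begin{lemma}\label{L:can}
If $\|\sigma\|_{w_{\vec s}}<\infty$, the integrals in \eqref{can} converge absolutely. If \eqref{can} holds, then each $K=K_k$ satisfies
\begin{equation}\label{kcan}
\int_{\R^n}z^\alpha K(z\one-y)\,dz=0\qquad\text{for }|\alpha|\le L\text{ and a.e. }y\in(\R^n)^m .
\end{equation}
\end{lemma}

\begin{proof}
By dilation it suffices to consider $k=0$. Let $S=|\vec s\,|$, so that $S>L+n/q$. Let $h(y)$ be the $L^{q'}(dz)$ norm of $(w_{\vec s}K)(z\one-y)$. If any one $y_j$ is frozen, then $h$ has $L^{q'}$ norm $\|w_{\vec s}K\|_{q'}$ in the other variables. Since $w_{\vec s}(z\one-y)\ge\jb z^S\jb y^{-S}$, H\"older's inequality gives
\[
\int\jb z^L|K(z\one-y)|\,dz\lesssim h(y)\jb y^S.
\]
Hence $T_0$ maps Schwartz functions continuously into $L^1(\jb x^Ldx)$. Only finitely many $T_k$ contribute when all $f_j\in\mathscr S_*$, so the first assertion follows.

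Let $M_\alpha(y)$ be the integral in \eqref{kcan}, and let $f_j\in\mathscr S_*$. Expanding $\Psi$ in a Fourier series on a large cube writes $T_0(f_1,\dots,f_m)$ as a rapidly convergent sum of terms $T_\sigma$ applied to translates of the $f_j$. So \eqref{can} implies
\begin{equation}\label{Mf}
\int M_\alpha(y)\prod_jf_j(y_j)\,dy=0 .
\end{equation}
We show by induction on $|\alpha|$ that $M_\alpha=0$. Fix $i$, and let $y'$ denote the variables other than $y_i$. By the induction hypothesis, $z^\alpha$ may be replaced in $M_\alpha$ by $(z-y_i)^\beta z^{\alpha-\beta}$ for any $\beta\le\alpha$. Choose $|\beta|=\min(|\alpha|,\fl{s_i+1/q'})$. The numbers $e=|\beta|-s_i$ and $e'=|\alpha|-|\beta|-(S-s_i)$ satisfy $e\le1/q'$, $e'<0$ and $e+e'<-n/q$. Therefore
\[
|M_\alpha(y)|\lesssim h(y)\jb{y'}^S\big\|\jb{z-y_i}^{e}\jb z^{e'}\big\|_{L^q(dz)}\lesssim h(y)\jb{y'}^S\jb{y_i}^{1/q'} .
\]
For Schwartz functions $f_j$, $j\ne i$, the function $G(y_i)=\int M_\alpha\prod_{j\ne i}f_j\,dy'$ thus satisfies $\jb\cdot^{-1/q'}G\in L^{q'}$. If $G$ annihilates $\mathscr S_*$, it is a polynomial, and this bound forces $G=0$. So \eqref{Mf} extends from $\mathscr S_*$ to all Schwartz functions, one variable at a time. Hence $M_\alpha=0$.
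\end{proof}

\subsection{Reduction to two propositions}
For a function $W$ on $(\R^n)^m$ and step functions $b_j$, let $U_W(b_1,\dots,b_m)$ be the step function whose value on $Q\in\D_0$ is
\[
\sup_{x\in Q}\int|W(x\one-y)|\prod_jb_j(y_j)\,dy .
\]
For $\tau\in[0,\infty)^m$, let $\|W\|_{(\tau)}$ be the best constant in
\[
\|U_W(b_1,\dots,b_m)\|_{1/|\tau|}\le C\prod_j\|b_j\|_{1/\tau_j}.
\]
Then $\|W\|_{(0)}=\|W\|_{L^1}$. Moreover,
\begin{equation}\label{convex}
\|W\|_{(\tau)}\le\|W\|_{(\tau^0)}^{1-\theta}\|W\|_{(\tau^1)}^\theta\qquad\text{if }\tau=(1-\theta)\tau^0+\theta\tau^1 .
\end{equation}
To see this, normalize the $b_j$ and put $b_j^i=b_j^{\tau^i_j/\tau_j}$, with $b^i_j=1$ if $\tau^i_j=0$. Then $b_j\le(b_j^0)^{1-\theta}(b_j^1)^\theta$, and \eqref{convex} follows by applying H\"older's inequality twice.

Set
\[
\mathcal T=\{\tau\in[0,\infty)^m:\ \tau_j\le t_j\text{ for all }j\}\cup\{\tau\in[0,\infty)^m:\ |\tau|\le1\}.
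\]
Let $B_1=\{|v|\le2\}$, and let $B_\nu=\{2^{\nu-1}<|v|\le2^\nu\}$ for $\nu\ge2$.

\begin{proposition}\label{P:multi}
Let $\nu\ge1$. Let $W_k$, $k\in\Z$, be supported in $\{|v|\le2^\nu\}$, with $\|W_k\|_{(\tau)}\le1$ for all $\tau\in\mathcal T$. Let $\alpha_1,\dots,\alpha_m\in C_c^\infty(\R^n)$, one of which vanishes near $0$, and put
\[
F_k(x)=\int|W_k(v)|\prod_j\big|(\alpha_j(2^{-k}D)f_j)(x-2^{-k}v_j)\big|\,dv .
\]
Then $\|(\sum_kF_k^2)^{1/2}\|_p\lesssim\nu^{1/p}\prod_j\|f_j\|_{H^{p_j}}$.
\end{proposition}

\begin{proposition}\label{P:single}
Let $w$ satisfy the conditions asserted to be sufficient in Theorem \ref{T1}, \ref{T2} or \ref{T3}(a). Suppose that $\|wK\|_{q'}\le1$ and that \eqref{kcan} holds. Let $\phi$ be supported in the unit ball, with $\|\phi\|_{C^{L+1}}\le1$. For $R\ge1$ put
\[
K^R(v)=\int\phi_R(u)K(v-u\one)\,du .
\]
Then, for some $\varepsilon>0$ depending only on the exponents,
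\[
\|K^R\chi_{B_\nu}\|_{(\tau)}\lesssim(2^\nu R)^{-\varepsilon}\qquad(\tau\in\mathcal T,\ \nu\ge1).
\]
\end{proposition}

These propositions imply the sufficiency parts of all three theorems, as follows. Normalize $\|\sigma\|_w=1$. Let $f_j\in\mathscr S_*$ if $p_j<\infty$, and $f_j\in L^\infty$ otherwise. Then $T_kf=T_k(f_1,\dots,f_m)$ lies in $L^2$ and has spectrum in $\{|\zeta|\le m2^{k+1}\}$. By Lemma \ref{L:LP} there is $l_0$ such that, for every finite $\mathcal K\subset\Z$,
\begin{equation}\label{LPsum}
\Big\|\sum_{k\in\mathcal K}T_kf\Big\|_{H^p}^p\lesssim\sum_{l\ge-l_0}\Big\|\Big(\sum_{k\in\mathcal K}|\Delta_{k-l}T_kf|^2\Big)^{1/2}\Big\|_p^p .
\end{equation}

Choose $\alpha,\tilde\alpha\in C_c^\infty(\R^n)$ with $\tilde\alpha=1$ on $\{|\xi|\le2\}$, with $\alpha=1$ near $0$, and with $\alpha$ supported in $\{|\xi|\le1/(4m)\}$. On the support of $\Psi$,
\[
1=\sum_{i=1}^m\Big(\prod_{j<i}\alpha(\xi_j)\Big)(\tilde\alpha-\alpha)(\xi_i)\prod_{j>i}\tilde\alpha(\xi_j).
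\]
So $T_kf$ is a sum of $m$ terms with the same kernel $K_k$ and with inputs of the kind in Proposition \ref{P:multi}.

Applying $\Delta_{k-l}$ replaces $K_k(v)$ by $\int\psi_{2^l}(u)K_k(v-u\one)\,du$. Cutting $\psi$ into dyadic shells, we write
\[
\psi_{2^l}=C\sum_{i\ge0}2^{-i}\phi^{l,i}_{R},\qquad R=2^{i+l_+},
\]
with each $\phi^{l,i}$ as in Proposition \ref{P:single}. Now split the kernels over the sets $B_\nu$. The two propositions bound the right side of \eqref{LPsum}, even for $\mathcal K=\Z$, by a constant times
\[
\sum_{l\ge-l_0}\sum_{i\ge0}\sum_{\nu\ge1}\nu\,2^{-ip}2^{-\varepsilon p(\nu+l_+)}\prod_j\|f_j\|_{H^{p_j}}^p\lesssim\prod_j\|f_j\|_{H^{p_j}}^p .
\]
By dominated convergence in \eqref{LPsum}, the series $\sum_kT_kf$ converges in $H^p$, and \eqref{main} holds.

\section{Summation over the scales}

\subsection{Fundamental estimates for dyadic sequences}
We begin with a classical stopping time device.

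\begin{lemma}\label{L:stop}
Let $0<\theta<1$ and $F,G\ge0$. Suppose that for each $\lambda>0$ there is $F^\lambda\ge0$, equal to $F$ on $\{G\le\lambda\}$, with $\int F^\lambda\lesssim\int\min(G,\lambda)$. Then $\|F\|_\theta\lesssim\|G\|_\theta$.
\end{lemma}

\begin{proof}
We have $|\{F>\lambda\}|\lesssim|\{G>\lambda\}|+\lambda^{-1}\int\min(G,\lambda)$. Integrate this against $\lambda^{\theta-1}d\lambda$.
\end{proof}

One consequence, a form of \cite[Lemma 2.1]{GK}, is
\begin{equation}\label{cond}
\Big\|\sum_kh_k\Big\|_\theta\lesssim\Big\|\sum_k\E_{k-\nu}h_k\Big\|_\theta\qquad(h_k\ge0,\ 0<\theta\le1).
\end{equation}
For $\theta=1$ this is an equality. For $\theta<1$, put $G_k=\sum_{i\le k}\E_{i-\nu}h_i$ and use $F^\lambda=\sum_kh_k\chi_{\{G_k\le\lambda\}}$.

For $x\in Q\in\D_{k-\nu}$, let $\A_k^rh(x)$ be the $L^r$ average of $h$ over $3Q$. For a sequence $h=(h_k)$ put
\[
[h]_r=\|(\A_k^rh_k)_k\|_{\ell^r}.
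\]
The splitting in the next lemma is a variant of the Davis decomposition \cite{Da}.

\begin{lemma}\label{L:davis}
Let $a_k\ge0$ be constant on the cubes of $\D_k$, and let $0<u\le\infty$.
\begin{enumerate}
\item If $\|\sup_ka_k\|_u\le1$, then $a_k\le g_k+b_k$ with $\|[g]_\infty\|_u+\|[b]_u\|_u\lesssim\nu^{1/u}$.
\item If $u<2$ and $\|(\sum a_k^2)^{1/2}\|_u\le1$, then $a_k=g_k+b_k$ with $\|[g]_2\|_u+\|[b]_u\|_u\lesssim\nu^{1/u}$.
\item If $2\le u<\infty$ and $\|(\sum a_k^2)^{1/2}\|_u\le1$, then $\|[a]_2\|_u+\|[a]_u\|_u\lesssim1$.
\end{enumerate}
The functions $g_k$ and $b_k$ are nonnegative and constant on the cubes of $\D_k$.
\end{lemma}

\begin{proof}
For $u<\infty$ we have $\|[b]_u\|_u^u=\sum_k\int b_k^u$. By \eqref{shift}, the averages over $3Q$ in the other norms may be replaced by averages over $Q$.

(1) If $u=\infty$, take $g=a$ and $b=0$. Otherwise let $M_k=\sup_{i\le k}a_i$, and put
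\[
g_k=2M_{k-\nu},\qquad b_k=a_k\chi_{\{M_k>2M_{k-\nu}\}}.
\]
The bound for $g$ is immediate, since $g_k$ is constant on the cubes of $\D_{k-\nu}$. Also $b_k^u\lesssim M_k^u-M_{k-\nu}^u$, so $\sum_kb_k^u\lesssim\nu\sup_ka_k^u$.

(2) Let $G_k=\sum_{i\le k}a_i^2$ and $G=\sum_ia_i^2$. Put $b_k=a_k\chi_{\{G_k>2G_{k-\nu}\}}$ and $g_k=a_k-b_k$. As before, $\sum_kb_k^u\lesssim\nu G^{u/2}$. For $F=\sum_k\E_{k-\nu}g_k^2$ take $F^\lambda=\sum_k\chi_{\{G_{k-\nu}\le\lambda\}}\E_{k-\nu}g_k^2$. Then
\[
\int F^\lambda\le\int\sum_ka_k^2\chi_{\{G_k\le2\lambda\}}\le\int\min(G,2\lambda),
\]
and Lemma \ref{L:stop} applies with $\theta=u/2$.

(3) By duality and the dyadic maximal theorem, $\|\sum\E_{k-\nu}a_k^2\|_{u/2}\lesssim\|\sum a_k^2\|_{u/2}$. The other bound follows from $\ell^2\subset\ell^u$.
\end{proof}

\subsection{The proof of Proposition \ref{P:multi}}
We may assume that $\alpha_1$ vanishes near $0$ and that $\|f_j\|_{H^{p_j}}=1$ for all $j$. Let $a_{j,k}$ be the sequence of Lemma \ref{L:LP} for $\alpha_j$ and $f_j$. Then $F_k\le U_k(a_{1,k},\dots,a_{m,k})$, where $U_k$ is $U_{W_k}$ rescaled to $\D_k$.

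For $j\ge2$, split $a_j$ by Lemma \ref{L:davis}(1). If $p_1<2$, split $a_1$ by Lemma \ref{L:davis}(2). This leaves finitely many terms $U_k=U_k(h_{1,k},\dots,h_{m,k})$; fix one of them. For $j\ge2$, put $r_j=\infty$ if $h_j=g_j$ and $r_j=p_j$ if $h_j=b_j$. Let $\beta=\sum_{j\ge2}1/r_j$. Choose $r_1$ as follows.
\begin{itemize}
\item If $p_1<2$, put $r_1=2$ when $h_1=g_1$, and $r_1=p_1$ when $h_1=b_1$.
\item If $p_1\ge2$ and $t_1+\beta\ge1/2$, put $r_1=p_1$.
\item If $p_1\ge2$ and $t_1+\beta<1/2$, put $r_1=2$.
\end{itemize}
Let $\tau_j=1/r_j$ and $1/r=|\tau|$. In the first two cases $\tau_j\le t_j$ for all $j$, and in the third $|\tau|<1$. So in every case $\tau\in\mathcal T$ and $p\le r\le2$.

On a cube $Q\in\D_{k-\nu}$, the function $U_k$ depends only on the values of the inputs on $3Q$. Hence $\|W_k\|_{(\tau)}\le1$ gives
\[
(\E_{k-\nu}U_k^r)^{1/r}\lesssim\prod_j\A_k^{r_j}h_{j,k}.
\]
By $\ell^r\subset\ell^2$ and \eqref{cond} with $\theta=p/r$,
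\begin{equation}\label{afterE}
\Big\|\Big(\sum_kU_k^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_k\prod_j(\A_k^{r_j}h_{j,k})^r\Big)^{1/r}\Big\|_p .
\end{equation}
H\"older's inequality in $k$ and in $x$ bounds this by $\prod_j\|[h_j]_{r_j}\|_{p_j}$. By Lemmas \ref{L:LP} and \ref{L:davis} the product is $O(\nu^{1/p})$, except when $p_1=\infty$ and $r_1=2$.

In that remaining case, let $I=\{j\ge2:r_j=\infty\}$, and put
\[
c_k=\A_k^2a_{1,k},\qquad d_k=\prod_{j\in I}\A_k^\infty h_{j,k},\qquad \frac1u=t_I=\frac1p-\beta>\frac12 .
\]
By \eqref{carl}, $\sum_{2^{\nu-k}\le\ell(Q)}\int_Qc_k^2\lesssim|Q|$ for every dyadic $Q$. The dyadic Carleson embedding theorem therefore gives
\[
\int\sum_kc_k^2d_k^2\chi_{\{d_k^2\le\lambda\}}\lesssim\int\min\big(\sup_kd_k^2,\lambda\big).
\]
By Lemma \ref{L:stop} with $\theta=u/2$,
\[
\Big\|\Big(\sum_kc_k^2d_k^2\Big)^{1/2}\Big\|_u\lesssim\|\sup_kd_k\|_u\le\prod_{j\in I}\|[h_j]_\infty\|_{p_j}.
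\]
Now apply H\"older's inequality in \eqref{afterE}, with $c_kd_k$ as a single factor. \qed

\section{A single scale}\label{S:single}

This section proves Proposition \ref{P:single}.

\subsection{Choice of the exponents}
Fix $\eta\in(0,1)$ so small that, for all $j$ and all nonempty $J$,
\begin{equation}\label{eta}
\begin{gathered}
s_j>\frac nq+10\eta,\qquad nt_J<s_J-3m\eta+\frac n{q'},\\
\frac np-n+(n+m)\eta\le L+1,\qquad \fl{1/p-s_j}\ge\frac1p-1-s_j+5\eta .
\end{gathered}
\end{equation}
Define $\Gamma(\emptyset)=0$ and, for nonempty $J$,
\[
\Gamma(J)=\min\Big\{\frac1p+\eta,\ \frac1{q'}+\sum_{j\in J}\frac{s_j-3\eta}n\Big\}.
\]
Let $\mathcal P=\{\tau\in[0,\infty)^m:\tau_J\le\Gamma(J)\text{ for all }J\}$. Since $\Gamma(J)>\max(t_J,1)$ for $J\ne\emptyset$, there is $\theta_0\in(0,1)$ with $\mathcal T\subset(1-\theta_0)\mathcal P$.

The function $\Gamma$ is nondecreasing and submodular. By Edmonds' theorem \cite{Ed}, each nonzero vertex $\tau$ of $\mathcal P$ has, after relabelling, the form
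\[
\tau_j=\Gamma(\{1,\dots,j\})-\Gamma(\{1,\dots,j-1\})>0\quad(j\le r),\qquad\tau_j=0\quad(j>r)
\]
for some $r\le m$. Fix such a vertex. Then $\tau_1>1$ and $|\tau|\le1/p+\eta$. Put
\[
\gamma_1=n\tau_1-\frac n{q'}+\eta,\qquad\gamma_j=n\tau_j+\eta\quad(2\le j\le r).
\]
We have $\gamma_j\le s_j-2\eta$, with equality for $j<r$, and
\begin{equation}\label{gam}
0<|\gamma|-\frac nq=n|\tau|-n+r\eta\le L+1 .
\end{equation}
Let $A=\{j\le r:\gamma_j>n/q\}$. This set contains $1$ and every $j<r$. If $r\notin A$, then $\tau_r<1/q$.

From now on $y=(y_1,\dots,y_r)$. Let $\bar w(v_1,\dots,v_r)$ be $\prod_{j\le r}\jb{v_j}^{s_j}$ in the product case and $\jb{(v_1,\dots,v_r)}^{s_1+\cdots+s_r}$ in the isotropic case. Given $x,z\in\R^n$, write
\[
X_j=R+|x-y_j|,\qquad Z=R+|x-z|,\qquad\rho_j=\jb{z-y_j},\qquad d=\min\big(Z,\min_{j\in A}\rho_j\big).
\]
Put $\Theta=1$ if $r\in A$, and $\Theta=(\rho_r+d)^{\gamma_r}\rho_r^{-s_r}$ if $r\notin A$. Call an index $j$ \emph{near} if $|x-y_j|\le4R$, and \emph{far} otherwise. The main step is the following.

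\begin{lemma}\label{L:key}
For all $x$ and $y$ there is a polynomial $P$ of degree at most $L$ such that, for all $z$,
\begin{equation}\label{key}
\frac{|\phi_R(x-z)-P(z)|}{\bar w(z\one-y)}\lesssim R^{-n/q'}d^{-n/q-2\eta}\,\Theta\prod_{j\le r}X_j^{-\gamma_j}.
\end{equation}
If every $j\in A$ is far, one can take $P=0$.
\end{lemma}

\subsection{Fundamental estimates for product weights}
We need three auxiliary lemmas. The first rests on Kergin's interpolation \cite{Ke}.

\begin{lemma}\label{L:poly}
Let $N_1,\dots,N_r\ge0$ be integers with $|N|\le L+1$. There is a polynomial $P$ of degree at most $L$ such that, for all $z$,
\[
|\phi_R(x-z)-P(z)|\lesssim R^{-n}\,\frac RZ\prod_{j\le r}\Big(\frac{|z-y_j|}{X_j}\Big)^{N_j}.
\]
\end{lemma}

\begin{proof}
We may take $R=1$ and $x=0$. Put
\[
P_1(z)=\prod_{j\text{ far}}\Big(1-\frac{z\cdot y_j}{|y_j|^2}\Big)^{N_j}.
\]
Then $|P_1(z)|\lesssim\prod_{j\text{ far}}(|z-y_j|/X_j)^{N_j}$, and $P_1\approx1$ on the unit ball. The function $g(z)=\phi(-z)/P_1(z)$, extended by zero, is supported in that ball and has bounded $C^{L+1}$ norm.

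List the near points, $y_j$ being repeated $N_j$ times, as $a_1,\dots,a_M$. There is a polynomial $P_0$ of degree less than $M$, with bounded coefficients, such that
\[
|g(z)-P_0(z)|\lesssim\prod_{i\le M}|z-a_i|.
\]
For $M=0$ take $P_0=0$. For $M\ge1$ write
\[
g(z)=g(a_1)+\sum_{l=1}^n(z-a_1)_l\int_0^1(\partial_lg)(a_1+\theta(z-a_1))\,d\theta,
\]
and apply induction on $M$ to the $n$ integrals, which have bounded $C^{M-1}$ norms.

For $|z|\ge8$ we have the better bound $|g-P_0|=|P_0|\lesssim|z|^{-1}\prod_i|z-a_i|$. So $P=P_0P_1$ works.
\end{proof}

\begin{lemma}\label{L:order}
Put $y_0=x$. There is a linear order $\preceq$ on $\{0,\dots,r\}$, with $0$ first, such that $|y_b-y_c|\le m|y_a-y_e|$ whenever $a\preceq b\preceq c\preceq e$.
\end{lemma}

\begin{proof}
A family of at most $m+1$ points with diameter $\delta>0$ splits into two nonempty parts at distance at least $\delta/m$ from each other. Place first the part containing the prescribed first point, and order each part by induction. If $\delta=0$, any order will do.
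\end{proof}

Put $e_j=s_j-2\eta-\gamma_j\ge0$ for $j\in A$, and $e_r=0$ if $r\notin A$. The next lemma is the only place where we use the restrictions on $n$ and $p$ in Theorem \ref{T1}, or condition \eqref{extra}.

\begin{lemma}\label{L:round}
Under the hypotheses of Theorem \ref{T1} or \ref{T3}(a), for every linear order on $\{1,\dots,r\}$ there are integers $N_j\ge0$ with $|N|\le L+1$ such that
\begin{align}
N_I-\gamma_I&\le1-n/q&&\text{for every initial interval $I$ that meets $A$},\label{N2}\\
\gamma_J-N_J&\le n/q+e_{J^c}&&\text{for every interval }J.\label{N3}
\end{align}
Here $J^c=\{1,\dots,r\}\setminus J$.
\end{lemma}

\begin{proof}
Suppose first that $n\ge2$ or that $A=\{1\}$. Define $N$ by requiring
\[
N_I=\lceil\gamma_I-n/q\rceil_+
\]
for all initial intervals $I$. Then $|N|\le L+1$ by \eqref{gam}. Also \eqref{N2} holds, because $\gamma_I>n/q$ when $I$ meets $A$.

Write $J=I\setminus I'$ with $I'\subset I$ initial intervals. Then $N_J\ge\gamma_I-n/q-N_{I'}$, so \eqref{N3} follows whenever $N_{I'}\le\gamma_{I'}$. This is always so if $n\ge2$, since then $n/q\ge1$. If $A=\{1\}$, then either $1\notin I'$ and $N_{I'}=0$, or $J\cap A=\emptyset$ and $\gamma_J\le n/q$. In both cases \eqref{N3} holds.

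Next let $n=1$ and $p\ge q/(q+1)$. If $r\ge2$, then $\tau_1=s_1-3\eta+1/q'>1+7\eta$. Hence $\tau_2<1/q-6\eta$ and $2\notin A$. So $A=\{1\}$, which is the case just treated.

It remains to consider $n=1$, $m=2$ and $A=\{1,2\}$, under \eqref{extra}. Here $1/p\le|\tau|\le1/p+\eta$, so
\[
1/p\le|\gamma|+1/q'\le1/p+3\eta.
\]
Let the order be $i\prec j$. Put $N_i=\fl{1/p-s_j}_+$ and $N_j=L+1-N_i$. By \eqref{extra}, $N_j\ge\fl{1/p-s_i}_+$.

We have $|N|\le1/p\le|\gamma|+1/q'$, and $N_i\le(1/p-\gamma_j)_+\le\gamma_i+1/q'$. This is \eqref{N2}. For $J=\{1,2\}$, \eqref{N3} follows from \eqref{gam}. For $J=\{a\}$ and $J^c=\{b\}$, \eqref{eta} gives
\[
N_a\ge1/p-1-s_b+5\eta\ge|\gamma|-1/q-s_b+2\eta=\gamma_a-1/q-e_b .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:key} for product weights]
Put $u_j=(\rho_j+d)/X_j$. Since $d\le\rho_j$ for $j\in A$, it suffices to prove
\begin{equation}\label{key2}
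|\phi_R(x-z)-P(z)|\lesssim R^{-n}\Big(\frac Rd\Big)^{n/q}\prod_{j\le r}u_j^{\gamma_j}\prod_{j\in A}\rho_j^{e_j}.
\end{equation}
If every $j\in A$ is far, take $P=0$. For $|z-x|\le R$ we then have $d=Z\le2R$ and $u_j\ge1$ for all $j$, so \eqref{key2} holds.

Assume now that some $j\in A$ is near. Take the order from Lemma \ref{L:order}, then $N$ from Lemma \ref{L:round}, and then $P$ from Lemma \ref{L:poly}. None of these depends on $z$. It is enough to show that
\begin{equation}\label{key3}
\prod_ju_j^{N_j-\gamma_j}\lesssim\Big(\frac ZR\Big)^{1-n/q}\Big(\frac Zd\Big)^{n/q}\prod_{j\in A}\rho_j^{e_j}.
\end{equation}
Since $\max(\rho_j+d,Z)\approx\max(X_j,Z)$, we have $u_j\approx\omega_j\Omega_j$, where
\[
\omega_j=\min\Big(1,\frac{\rho_j+d}Z\Big)\in\Big[\frac dZ,1\Big],\qquad\Omega_j=\max\Big(1,\frac Z{X_j}\Big)\in\Big[1,\frac ZR\Big].
\]
By Lemma \ref{L:order}, $\omega_b\lesssim\max(\omega_a,\omega_c)$ for $a\preceq b\preceq c$, and $\Omega_c\lesssim\Omega_b$ for $b\preceq c$. Hence
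\[
\omega_b^*=\min_{a\preceq b\preceq c}\max(\omega_a,\omega_c)\approx\omega_b,\qquad\Omega_b^*=\max_{c\succeq b}\Omega_c\approx\Omega_b ,
\]
where all indices run over $\{1,\dots,r\}$.

The sets $J(\lambda)=\{j:\omega^*_j<\lambda\}$ are intervals. By \eqref{N3},
\[
\log\prod_j(\omega_j^*)^{N_j-\gamma_j}=\int_{d/Z}^1(\gamma_{J(\lambda)}-N_{J(\lambda)})\frac{d\lambda}\lambda\le\frac nq\log\frac Zd+\sum_{j\in A}e_j\log\frac{\omega_j^*Z}d ,
\]
and $\omega_j^*Z/d\le2\rho_j$.

The sets $I(\lambda)=\{j:\Omega_j^*>\lambda\}$ are initial intervals. They meet $A$ for $\lambda<Z/(5R)$, because some $j\in A$ is near. By \eqref{N2},
\[
\log\prod_j(\Omega_j^*)^{N_j-\gamma_j}=\int_1^{Z/R}(N_{I(\lambda)}-\gamma_{I(\lambda)})\frac{d\lambda}\lambda\le\Big(1-\frac nq\Big)\log\frac ZR+O(1).
\]
These two estimates give \eqref{key3}.
\end{proof}

\subsection{Fundamental estimates for isotropic weights}
\begin{proof}[Proof of Lemma \ref{L:key} for isotropic weights]
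Let $\rho=\jb{z\one-y}$, so that $\rho\ge\rho_j$ for all $j$ and $\rho\ge d$. Then $\rho^{|\gamma|}/\bar w(z\one-y)\le d^{-2\eta}\Theta$. So it suffices to prove
\[
|\phi_R(x-z)-P(z)|\lesssim R^{-n}(R/d)^{n/q}\rho^{|\gamma|}\prod_jX_j^{-\gamma_j}.
\]
If some $j\le r$ is far, take $P=0$. For $|z-x|\le R$ we have $\rho\gtrsim\max_jX_j$ and $d\le2R$, which gives the bound.

If all indices are near, then $X_j\approx R$ and $\rho\lesssim Z$. Apply Lemma \ref{L:poly} with $N_1=\lceil|\gamma|-n/q\rceil$ and the other $N_j$ equal to zero. This gives
\[
|\phi_R(x-z)-P(z)|\lesssim R^{-n}\min\big\{(\rho/R)^{N_1},(\rho/R)^{N_1-1}\big\}\le R^{-n}(\rho/R)^{|\gamma|-n/q}.
\]
Since $\rho\ge d$, the bound follows.
\end{proof}

\subsection{The proof of Proposition \ref{P:single}}
We first show that $\|K^R\|_{(\tau)}\lesssim1$ at the vertex $\tau$ fixed above. Let $b_1,\dots,b_m$ be step functions with $b_j\le1$ for $j>r$. For a function $W$ on $(\R^n)^m$, let $\overline W$ be the integral of $|W|$ in $v_{r+1},\dots,v_m$. Since $s_j>n/q$, H\"older's inequality gives $\|\bar w\overline K\|_{q'}\lesssim1$.

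The polynomial $P$ of Lemma \ref{L:key} does not depend on $y_{r+1},\dots,y_m$. So \eqref{kcan} gives, for each $x$ and a.e. $y$,
\[
\overline{K^R}(x\one-y)\le\int|\phi_R(x-z)-P(z)|\,\overline K(z\one-y)\,dz .
\]
Consequently
\begin{equation}\label{pw}
\overline{K^R}(x\one-y)\lesssim R^{-n/q'}\prod_{j\le r}\jb{x-y_j}^{-\gamma_j}\int_{\mathcal Z}d^{-n/q-2\eta}\,\Theta\,(\bar w\overline K)(z\one-y)\,dz ,
\end{equation}
where $\mathcal Z=\R^n$ if some $j\in A$ is near, and $\mathcal Z=B(x,R)$ otherwise.

The function $d$ of $z$ is at least one plus the distance from $z$ to $\{x\}\cup\{y_j:j\in A\}$. Hence $\int d^{-n-\epsilon}dz\lesssim_\epsilon1$ for every $\epsilon>0$. If $r\notin A$, we claim that for every $b\ge0$,
\begin{equation}\label{theta}
\iint d^{-n-2q\eta}\,\Theta^q\,b(y_r)^q\,dz\,dy_r\lesssim\|b\|_{1/\tau_r}^q .
\end{equation}
Indeed, $d$ does not depend on $y_r$, and $\Theta^q\lesssim\rho_r^{q(\gamma_r-s_r)}+d^{q\gamma_r}\rho_r^{-qs_r}$. For the first term, use H\"older's inequality in $y_r$ with exponents $1/(q\tau_r)$ and $1/(1-q\tau_r)$, noting that $q(s_r-\gamma_r)>n(1-q\tau_r)$. The second term contributes
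\[
\int d^{-n(1-q\tau_r)-q\eta}\,\big(\jb\cdot^{-qs_r}*b^q\big)(z)\,dz .
\]
Here use H\"older's inequality with the same exponents, and then $\jb\cdot^{-qs_r}\in L^1$. This proves \eqref{theta}.

For $v\in(\R^n)^A$, let $H(v)=(\bar w\overline K)^{q'}(v)$ if $r\in A$, and $H(v)=\int(\bar w\overline K)^{q'}(v,v_r)\,dv_r$ if $r\notin A$. Define
\[
V(v)^{q'}=R^{-n}\int H(v+u\one)\,du ,
\]
where $u$ ranges over $\R^n$ if $\min_{j\in A}|v_j|\le4R$, and over $B(0,R)$ otherwise. By Fubini's theorem, $\|V\|_{q'}^{q'}\lesssim\int H\lesssim1$. Put
\[
\tilde b_j(x)=\big\|\jb{x-\cdot}^{-\gamma_j}b_j\big\|_{q_j}\quad(2\le j\le r),\qquad q_j=\begin{cases}q,&j\in A,\\1/\tau_j,&j\notin A.\end{cases}
\]

Multiply \eqref{pw} by $\prod_{j\le r}b_j(y_j)$ and integrate. If $r\in A$, use H\"older's inequality in $z$. If $r\notin A$, use it in $(z,y_r)$, together with \eqref{theta}. In both cases we obtain the factor $V((x-y_j)_{j\in A})$. One more application of H\"older's inequality, in the variables $y_j$ with $j\in A\setminus\{1\}$, yields
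\[
\int\overline{K^R}(x\one-y)\prod_{j\le r}b_j(y_j)\,dy\lesssim(\kappa*b_1)(x)\prod_{j=2}^r\tilde b_j(x),\qquad\kappa(v_1)=\jb{v_1}^{-\gamma_1}\|V(v_1,\cdot)\|_{q'} .
\]

Now take suprema over unit cubes. Each factor is then controlled by a convolution on $\Z^n$, to which we apply
\begin{equation}\label{young}
\|a*b\|_{\ell^u}\le\|a\|_{\ell^{\min(1,u)}}\|b\|_{\ell^u}\qquad(0<u\le\infty).
\end{equation}
For $j\ge2$ we have $\gamma_j>n\tau_j$, and $\gamma_j>n/q$ if $j\in A$. So \eqref{young}, applied to $b_j^{q_j}$ with $u=1/(q_j\tau_j)$, bounds the $j$th factor in $\ell^{1/\tau_j}$ by $C\|b_j\|_{1/\tau_j}$.

For the first factor, we have $\|\jb\cdot^{\gamma_1}\kappa\|_{q'}\lesssim1$ and $\gamma_1>n(\tau_1-1/q')$. By H\"older's inequality, the integrals of $\kappa$ over unit cubes form a sequence of bounded $\ell^{1/\tau_1}$ norm. Since $\tau_1>1$, \eqref{young} bounds the first factor in $\ell^{1/\tau_1}$ by $C\|b_1\|_{1/\tau_1}$. A final use of H\"older's inequality gives $\|K^R\|_{(\tau)}\lesssim1$.

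At the vertex $0$ there is a gain. By \eqref{eta}, $\int\jb v^\eta|K|\lesssim1$, and so $\int\jb v^\eta|K^R|\lesssim R^\eta$. By \eqref{kcan} with $\alpha=0$,
\[
K^R(v)=\int[\phi_R(u)-\phi_R(v_1)]K(v-u\one)\,du .
\]
Therefore
\[
\|K^R\|_1\le\int|K(v)|\,\|\phi_R-\phi_R(\cdot+v_1)\|_1\,dv\lesssim R^{-\eta}.
\]
H\"older's inequality now gives $\int\jb v^{\eta/4}|K^R|\lesssim R^{-\eta/2}$. Hence $\|K^R\chi_{B_\nu}\|_{(0)}\lesssim(2^\nu R)^{-\eta/4}$.

By \eqref{convex}, the bounds at the vertices give $\|K^R\chi_{B_\nu}\|_{(\tau)}\lesssim1$ for all $\tau\in\mathcal P$. Since $\mathcal T\subset(1-\theta_0)\mathcal P$, another application of \eqref{convex} proves the proposition with $\varepsilon=\theta_0\eta/4$. \qed

\section{Examples}

The examples below prove the necessity statements. Fix a Schwartz function $\varphi\ge0$ with $\varphi\ge1$ on the unit ball and $\widehat\varphi$ supported in $B(0,1/8)$. Fix also $\vartheta\in C_c^\infty(B(0,1/4))$ equal to $1$ on $B(0,1/8)$. We use two elementary facts.
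\begin{itemize}
\item The $H^u$ and $L^u$ norms are equivalent for Schwartz functions with spectrum in a fixed annulus.
\item If $\sigma$ is supported in a fixed annulus, then $\|\sigma\|_w\lesssim\|w\check\sigma\|_{q'}$. This follows from $w(v+v')\le w(v)w(v')$.
\end{itemize}

\subsection{Necessity of \eqref{prod} and \eqref{iso}}
These conditions are known to be needed for the target $L^p$. We check that cancellation does not weaken them.

Let $\mu\ge0$ be a bounded function on $(\R^n)^m$ with compact support, and let $g_j$ be compactly supported step functions. For a unit vector $e$ put
\[
\sigma(\xi)=\widehat\mu(\xi-e\one)\prod_j\vartheta(\xi_j-e),\qquad f_j(x)=e^{2\pi ie\cdot x}(\varphi*g_j)(x).
\]
This symbol vanishes near $\xi_1+\cdots+\xi_m=0$, so it satisfies \eqref{can}. We have $\varphi*g_j\gtrsim g_j$ and $\|\varphi*g_j\|_{p_j}\lesssim\|g_j\|_{p_j}$. Hence admissibility of $w$ implies
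\begin{equation}\label{test}
\Big\|\int\mu(v)\prod_jg_j(\cdot-v_j)\,dv\Big\|_p\lesssim\|w\mu\|_{q'}\prod_j\|g_j\|_{p_j}.
\end{equation}
Taking each $g_j$ to be the indicator of a very large cube, we get $\int\mu\lesssim\|w\mu\|_{q'}$. So $1/w\in L^q$, which is the first condition in \eqref{prod} or \eqref{iso}.

Suppose that the second condition fails. In the product case choose $J$ with $s_J\le nt_J-n/q'$, and put $\lambda_\nu=1$. In the isotropic case put $J=\{j:t_j>1/q\}$, which is then nonempty, and $\lambda_\nu=2^\nu$. In both cases $t_J>1/q'$. We may assume $1\in J$. Let
\[
E_\nu=\{v:\ 2^\nu\le|v_1|<2^{\nu+1},\ \ |v_j-v_1|\le1\ (j\in J),\ \ |v_j|\le\lambda_\nu\ (j\notin J)\}.
\]
The failure of the condition gives $\|w\chi_{E_\nu}\|_{q'}\lesssim c_\nu$, where $c_\nu=2^{\nu nt_J}\lambda_\nu^{n(m-\#J)}$. So $\mu=\sum_{\nu=1}^Mc_\nu^{-1}\chi_{E_\nu}$ satisfies $\|w\mu\|_{q'}\lesssim M^{1/q'}$.

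For $j\in J$ let $g_j=\chi_{[-3,3)^n}$. For $j\notin J$ let $g_j\approx\jb x^{-nt_j}$ on $[-2^{M+2},2^{M+2})^n$ and $g_j=0$ elsewhere, so that $\|g_j\|_{p_j}\lesssim M^{t_j}$. The integral in \eqref{test} is $\gtrsim2^{-\nu n/p}$ for $2^\nu\le|x|<2^{\nu+1}$ and $1\le\nu\le M$. Thus
\[
M^{1/p}\lesssim M^{1/q'+1/p-t_J},
\]
which is false for large $M$. This completes the proofs of Theorems \ref{T1} and \ref{T2}.

\subsection{The obstruction on the line}
Let $n=1$, and let $p_j=\infty$ for $j\ge3$. Suppose that $N_1,N_2$ are integers with $1\le N_1,N_2\le L+1$ and $N_1+N_2\ge L+2$. Counting dimensions, we find a nonzero distribution
\[
g=\sum_{a<N_1}\alpha_a\delta_0^{(a)}+\sum_{b<N_2}\beta_b\delta_1^{(b)}
\]
that annihilates the polynomials of degree at most $L$. Since $N_1\le L+1$, it is not supported at $0$ alone. So there is $\chi\in C_c^\infty((1/2,3/2))$ with $\langle g,\chi\rangle=1$. For $\lambda\ge1$ put
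\[
\sigma_\lambda(\xi)=\lambda^{1-1/p}\,\widehat g\big(\lambda(\xi_1+\cdots+\xi_m)\big)\,e^{2\pi i\lambda(\xi_2+1)}\,\vartheta(\xi_1-1)\vartheta(\xi_2+1)\prod_{j\ge3}\vartheta(\lambda\xi_j).
\]
This symbol satisfies \eqref{can}, because $\widehat g$ has a zero of order at least $L+1$ at the origin. Expanding $\widehat g$, we find for every $B>0$ that
\begin{equation}\label{kerl}
|\check\sigma_\lambda(v)|\lesssim_B\lambda^{-1/p}\Big(\frac{\lambda^{N_1}}{\jb{(v_1,v_2+\lambda)}^B}+\frac{\lambda^{N_2}}{\jb{(v_1-\lambda,v_2)}^B}\Big)\prod_{j\ge3}\frac{\lambda^{-1}}{\jb{v_j/\lambda}^B}.
\end{equation}
Hence $\|\sigma_\lambda\|_{w_{\vec s}}\lesssim\lambda^\kappa$, where
\[
\kappa=\max(N_1+s_2,N_2+s_1)-\frac1p+\sum_{j\ge3}\Big(s_j-\frac1q\Big).
\]

Let $\lambda_\nu=\Lambda^\nu$ for $1\le\nu\le M$, with $\Lambda$ large, and put
\[
\sigma=\sum_{\nu=1}^M\sigma_{\lambda_\nu},\qquad f_1(x)=e^{2\pi ix}\varphi(x),\qquad f_2(x)=e^{-2\pi ix}\sum_{\nu=1}^M\varphi(x-\lambda_\nu),\qquad f_j=1\quad(j\ge3).
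\]
Constant inputs are allowed in \eqref{main} for this smooth symbol: approximate $1$ by $\varphi(\epsilon x)/\varphi(0)$ and use Fatou's lemma. We have $\|f_1\|_{H^{p_1}}\lesssim1$ and $\|f_2\|_{H^{p_2}}\lesssim M^{t_2}$. The output is
\[
F=\sum_\nu\lambda_\nu^{1-1/p}\,g_{\lambda_\nu}*h_\nu,\qquad h_\nu(x)=\varphi(x)\sum_{i=1}^M\varphi(x+\lambda_\nu-\lambda_i).
\]

Fix $M$ and let $\Lambda\to\infty$. Then $h_\nu\to\varphi^2$ in the Schwartz space, so
\[
\lambda_\nu\langle g_{\lambda_\nu}*h_\nu,\chi_{\lambda_\nu}\rangle\to\int\varphi^2>0 .
\]
For $i\ne\nu$, the support of $\chi_{\lambda_\nu}$ has distance $\gtrsim\Lambda$ from $\{0,\lambda_i\}$. So $\langle g_{\lambda_i}*h_i,\chi_{\lambda_\nu}\rangle$ decays faster than any power of $\Lambda$. Thus, for large $\Lambda$, we have $|\langle F,\chi_{\lambda_\nu}\rangle|\gtrsim\lambda_\nu^{-1/p}$ for all $\nu$. The grand maximal function of $F$ is then $\gtrsim\lambda_\nu^{-1/p}$ on each of the disjoint intervals $(\lambda_\nu/2,3\lambda_\nu/2)$. We conclude that
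\begin{equation}\label{lower}
\|F\|_{H^p}\gtrsim M^{1/p},
\end{equation}
with a constant independent of $M$.

\begin{proof}[Completion of the proof of Theorem \ref{T3}]
(a) Suppose that $m=2$, that \eqref{prod} holds, and that \eqref{extra} fails. Take $N_1=\fl{1/p-s_2}_+$ and $N_2=\fl{1/p-s_1}_+$. Each is at most $L+1$ and their sum is at least $L+2$, so both are positive. Then $\kappa\le0$.

The bumps in \eqref{kerl} for the various $\lambda_\nu$ have separated centers, so $\|\sigma\|_{w_{\vec s}}\lesssim M^{1/q'}$. By \eqref{lower}, admissibility would give $M^{t_1}\lesssim M^{1/q'}$. But $N_1\ge1$ and \eqref{prod} imply
\[
t_1\ge1+s_2-t_2>1/q\ge1/q',
\]
a contradiction.

(b) Here $1+1/q<1/p<2$, so $L=0$. Take $N_1=N_2=1$ and $t_1=t_2=1/(2p)$. The range of $p$ allows us to choose $s_1=s_2$ with
\[
\max\Big\{\frac1q,\ \frac12\Big(\frac1p-\frac1{q'}\Big)\Big\}<s_1<\frac1p-1 .
\]
For $j\ge3$ choose $s_j>1/q$ so close to $1/q$ that $\kappa<0$. Then \eqref{prod} holds. With $M=1$ and $\Lambda\to\infty$, we have $\|\sigma\|_{w_{\vec s}}\to0$, while the inputs stay bounded in norm and \eqref{lower} persists. So $w_{\vec s}$ is not admissible.
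\end{proof}

\end{document}
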